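\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\defn}[1]{{\textit{\textbf{\boldmath #1}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Buffers Without Speedup:\\ Cup Games on Switches and Under Arbitrary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cup game models a scheduler that must meet continuous demand with discrete actions. The single- and multi-processor games are well understood, even when the scheduler has no speed advantage. Much less is known about the game played by an $N\times N$ crossbar switch, in which the filler pours a doubly stochastic matrix and the emptier serves a matching. The best bounds on the buffer needed at a port date from 2004, and place it between about $N/e$ and about $N^2/4$.

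We show that the answer is $\Theta(N)$. With no speedup, a deterministic online emptier can keep at most $6N$ units of water at every port, forever, against an adaptive filler.

The proof rests on a general theorem. Given any convex, upward-closed set of states, the emptier can stay inside the set while bounding the total amount of water. The bound is the expected total of independent exponential fills conditioned to lie in the set. The theorem also shows that \emph{every} cup game in which a schedule removes at most $p$ units from $n$ cups has deterministic backlog $O(p\log n)$ without speedup, whichever schedules are allowed. Our strategies come from an extremal argument, and we do not give efficient implementations.

Finally, we show that a polynomial dependence on $p$ is unavoidable. On a switch, one fixed sequence of pours forces some cup to height $\Omega(N^{1/15})$, even if the emptier knows the entire future.
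\end{abstract}

\section{Introduction}\label{sec:intro}

In a \defn{cup game}, two players take turns acting on $n$ initially empty cups. The \defn{filler} pours water into the cups, and the \defn{emptier} then removes water according to one of a fixed set of schedules. The filler may pour any fractional mixture of schedules, while the emptier has to pick a single one. The emptier tries to keep the \defn{backlog}, the height of the fullest cup, small.

If a schedule serves one cup, then the best deterministic backlog is $\Theta(\log n)$ \cite{DietzSl87,AdlerBeFr03}. If a schedule serves any $p$ distinct cups, we get the multi-processor game. Bender, Farach-Colton, and Kuszmaul \cite{BenderFaKu19} gave the first bounds for that game without clairvoyance, using a small speedup for the emptier, and Kuszmaul \cite{Kuszmaul20} then proved a bound of $O(\log n)$ with no speedup. These analyses depend on the emptier being free to serve the fullest cups. In a network switch, which is one of the standard motivations for cup games, the fullest cups may conflict with each other. This paper asks what can be achieved without speedup in such games.

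\paragraph*{\large The switch cup game.}
An input-queued crossbar switch has $N$ inputs, $N$ outputs, and a queue for each input--output pair. In one time slot it can transmit along a matching. A rate allocator prescribes a fractional matching in each slot, and the switch has to imitate these rates using whole packets \cite{TabatabaeeGeTa01,RosenblumGoTa04,RosenblumCaGo06}. As a cup game, there is an $N\times N$ array of cups. The filler pours at most one unit into each row and each column, and the emptier removes up to one unit from each cup of a matching. The buffer needed at a port is the total amount of water in its row or column.

Rosenblum, Goemans, and Tarokh \cite{RosenblumGoTa04} gave an online algorithm without speedup that needs a buffer of $(N+1)^2/4$ at each input. They also showed that every online algorithm needs about $N/e$. To our knowledge, neither order of growth has been improved since.

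\smallskip
\textbf{Our results for switches.}
We close this gap. There is a deterministic online emptier for which no row or column ever holds more than $6N$ units of water (Theorem~\ref{thm:switch}). In other words, the average queue at each port has constant length, even though the switch runs at full load forever against an adaptive adversary. No emptier, even a clairvoyant one, can do better by more than a constant factor. If $n$ separately queued flows share the switch, we obtain backlog $O(N+\log n)$ for every flow.

Given the results for processors, one might hope that each individual queue can be kept polylogarithmic. We show that this is impossible. There is a fixed sequence of polynomially many pours on which \emph{every} sequence of matchings lets some cup reach height $\Omega(N^{1/15})$ (Theorem~\ref{thm:lower}). Thus neither randomization nor clairvoyance gives subpolynomial backlog on a switch.

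\paragraph*{\large Cup games with arbitrary constraints.}
Now let the set of schedules be arbitrary, except that each schedule removes at most $p$ units in total. This covers $p$ processors with affinities, tasks that conflict, and tasks that must run together. For $0/1$ schedules, a linear-dependence argument in the style of B\'ar\'any and Grinberg \cite{BaranyGr81} gives backlog $O(n)$: write the unserved water as a nonnegative combination of at most $n+1$ schedules, and play a schedule whose coefficient has reached $1$. We know of no earlier bound that is sublinear in $n$, even for $p=2$.

\smallskip
\textbf{Our results for arbitrary constraints.}
Every such game has a deterministic emptier with backlog $O(p\log n)$ and no speedup (Theorem~\ref{thm:general}). For constant $p$, the worst constraints therefore cost only a constant factor more than the single-processor game. Since a switch has $p=N$ and $n=N^2$, our lower bound shows that the factor $p$ cannot be replaced by $p^{o(1)}$.

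\paragraph*{\large A relaxed game: staying inside a convex set.}
All of our upper bounds come from one abstract game. The filler pours whatever it likes. The emptier then removes whole units, as many as it likes, but has to keep the vector of fills inside a given convex, upward-closed set. How small can it keep the total amount of water?

\smallskip
\textbf{Our results for the relaxed game.}
Give the cups independent exponential fills of mean $1$, and condition on the result lying in the set. The emptier can keep the total below any number that exceeds the conditional expected total (Theorem~\ref{thm:convex}). This turns an infinite adversarial game into the estimation of one expectation.

One consequence is an online, monotone analogue of rounding to a basic solution of a linear program (Theorem~\ref{thm:rounding}). Given any $k$ linear forms, a growing real vector can be tracked by a growing integer vector so that the error splits into two parts. The first has entries $O(\log n)$ and is annihilated by all $k$ forms. The second has $\ell_1$ norm $O(k)$.

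Two questions remain open. Our strategies are proved to exist by compactness and a fixed-point theorem, and we do not know how to run them in polynomial time, whereas the algorithm of \cite{RosenblumGoTa04} is efficient. Also, the exponent for the fullest single cup of a switch is only determined to lie between $1/15$ and $1$.

\paragraph*{\large Other related work.}
Later work on cup games has studied tail size \cite{Kuszmaul21}, a varying number of processors \cite{KuszmaulWe21}, and imperfect information \cite{JasinskaKuLe26}. In the carpool problem the scheduler must choose among the participants of the current request, and deterministic algorithms then suffer linear error \cite{AjtaiAsNa98}. Much better bounds hold against oblivious adversaries \cite{KulkarniReRo24,Lei26}. Our emptiers face an adaptive adversary, and they may serve cups that the filler has not touched recently.

Maintaining a convex invariant region is an established idea. Adler et al.\ \cite{AdlerKiMa05} use such regions to show that greedy error diffusion on any polytope has bounded error. Banaszczyk \cite{Banaszczyk98} balances vectors by modifying a convex body while controlling its measure, and Kulkarni, Reis, and Rothvoss \cite{KulkarniReRo24} derive online strategies from that method. Splitting the water into a reserve and a stock of whole units follows the threshold counters of \cite{BenderFaKu19}.

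Our lower bound uses lattice paths that are unique by convexity, as in Hesse \cite{Hesse03}. Bodwin et al.\ \cite{BodwinDeGa24} showed that systems of unique shortest paths can have polynomial discrepancy. We prove the variant that we need by adapting the trace and determinant bounds \cite{ChazelleLv01,LovaszSpVe86}. Repeating a construction until the emptier stops interfering with it is a device from \cite{Kuszmaul20,KuszmaulWe21}.

\section{Preliminaries}\label{sec:prelim}

For $z\in\R^n$ we write $|z|=\sum_j z_j$. Inequalities between vectors are coordinatewise, and $e_1,\dots,e_n$ are the unit vectors.

\smallskip\noindent\textbf{General cup games.}
A game is specified by a finite nonempty set $\cS\subset\Rp^n$ of \defn{schedules}. The vector $h$ of fills starts at $0$. In each step the filler pours a vector $a\ge0$ that is at most some convex combination of schedules. The emptier sees $a$ and picks $s\in\cS$, and $h$ becomes $\max(h+a-s,0)$. The backlog is $\max_j h_j$, measured at the end of a step. In all upper bounds the filler is adaptive.

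\smallskip\noindent\textbf{The switch cup game.}
Each cup is labeled with a row and a column in $[N]$. A \defn{line} is a row or a column. A schedule removes one unit from each cup of a set that meets every line at most once, and the filler pours at most one unit into every line. In the \defn{standard} switch game, each of the $N^2$ labels is used exactly once.

\smallskip\noindent\textbf{Virtual water.}
The emptier may pretend that there are extra cups and extra water. Suppose that it maintains a \defn{virtual fill} $\tilde h$, which starts anywhere in $\Rp^n$ and is updated to $\tilde h+a'-s$ for some $a'\ge a$. If $\tilde h$ always stays nonnegative, then $h\le\tilde h$ by induction.

In a switch where every label is used, we often \defn{pad} a vector up to prescribed line sums. This is possible whenever the row deficits $\alpha_u$ and the column deficits $\beta_v$ are nonnegative and have the same total $\tau$. Indeed, if $\tau>0$, add $\alpha_u\beta_v/\tau$ to one cup labeled $(u,v)$, for each $u$ and $v$.

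\section{Technical Overview}\label{sec:overview}

\paragraph*{The quadratic barrier.}
Suppose that every line of a switch holds $H$ units. The emptier wants a perfect matching of cups that each hold a full unit. By Hall's theorem, the only obstacle is an $a\times b$ block with $a+b=N+1$ in which every cup holds less than one unit. Any such block holds at least $H$ in total, so there is no obstacle once $H\ge(N+1)^2/4$. With $H=O(N)$, the emptier has to plan ahead so that none of the exponentially many blocks ever runs dry.

We let the emptier convert water into integer \emph{tokens}, one at a time. It keeps every line of unconverted water above a common level $R\le 2N$, and it keeps the total amount of unconverted water below $NR+4N$. The tokens then form a nearly regular bipartite multigraph, which has a perfect matching. The requirement on the lines is convex and upward closed, so this is an instance of the relaxed game.

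\paragraph*{Finding an invariant.}
We do not write the invariant down. For a target total $T$, we choose the convex, upward-closed set $U$ of permitted states that maximizes
\[
\int_U (T-|z|)\,e^{-|z|}\,dz.
\]
Suppose that the emptier is stuck at a state of $U$ with total at least $T$. Then each possible removal is blocked by a hyperplane. A fixed-point argument combines these hyperplanes into one, which cuts a cap off $U$. The same hyperplanes define a flow that maps the cap into itself and expands volume. The expansion forces the average total in the cap to exceed $T$. Deleting the cap therefore increases the integral, which is a contradiction.

\paragraph*{Estimating the expectation.}
Suppose that we impose $k$ linear lower bounds, set at the values that fills of mean $2$ would most likely take. Fills of mean $1$, conditioned to satisfy these bounds, only just satisfy them. We show that their expected total overshoot is at most $2k$, however many cups there are. For a switch, $k=2N-1$.

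\paragraph*{The lower bound.}
A matching is a set of disjoint directed cycles on $[N]$. If the emptier had to round each poured cycle to an integer multiple of itself, then discrepancy theory would give polynomial error. The difficulty is that the emptier can also recombine cycles. We route each cycle through its own \emph{gate}, in such a way that any recombined cycle uses a gate at the wrong time. This can happen only a few times per gate. Many copies of the construction share the gates, and so one copy sees almost no recombination.

\section{Staying Inside a Convex Set}\label{sec:convex}

Fix a finite nonempty set $\cG\subset\Rp^n$ of \defn{moves}, with $|g|=1$ for all $g\in\cG$. Call a set $U\subseteq\Rp^n$ \defn{admissible} if it is closed and convex, and $z+tg\in U$ whenever $z\in U$, $g\in\cG$, and $t\ge0$. The empty set is admissible. If $U$ has positive volume, its \defn{typical total} is
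\[
\mu(U)=\frac{\int_U |z|\,e^{-|z|}\,dz}{\int_U e^{-|z|}\,dz}.
\]

\begin{thm}\label{thm:convex}
Let $U_0$ be an admissible set of positive volume, and let $T>\mu(U_0)$. Then there is a nonempty admissible set $U\subseteq U_0$ with the following property. For every $z\in U$ with $|z|\ge T$, some move $g\in\cG$ satisfies $z-g\in U$.
\end{thm}

For example, let the moves be the unit vectors and let $U_0=\Rp^n$. Then $\mu(U_0)=n$, and this is the threshold that the pigeonhole principle gives.

\smallskip\noindent\textbf{The Algorithm.}
The emptier keeps its state $z$ in $U$. Adding a nonnegative combination of moves does not leave $U$. While $|z|\ge T$, the emptier subtracts a move that keeps $z$ in $U$. Each subtraction lowers $|z|$ by $1$, so this terminates. In particular, $U$ contains a point with $|z|<T$.

\smallskip\noindent\textbf{Analysis.}
For a measurable set $K\subseteq\Rp^n$, define
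\[
J(K)=\int_K (T-|z|)\,e^{-|z|}\,dz.
\]
The hypothesis of the theorem says that $J(U_0)>0$. We need three lemmas. The first is a compactness argument, which we defer to Appendix~\ref{app:max}.

\begin{lem}\label{lem:max}
Among the admissible subsets of $U_0$, there is one that maximizes $J$.
\end{lem}

The second is a known fact about linear complementarity \cite{CottlePaSt92}. We include its short proof.

\begin{lem}\label{lem:lcp}
Let $(m_{gg'})_{g,g'\in\cG}$ be a nonnegative matrix with unit diagonal. There are weights $\lambda_g\ge0$ such that $\sum_g\lambda_g m_{gg'}\ge1$ for every $g'$, with equality whenever $\lambda_{g'}>0$.
\end{lem}
\begin{proof}
By Brouwer's theorem, some $\lambda\in[0,1]^{\cG}$ satisfies
\[
\lambda_{g'}=\max\Big(0,\;1-\sum_{g\ne g'}\lambda_g m_{gg'}\Big)\qquad\text{for all }g'.
\]
Adding $\sum_{g\ne g'}\lambda_g m_{gg'}$ to both sides gives the claim.
\end{proof}

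The third compares the rate at which a flow expands volume with the rate at which it adds water.

\begin{lem}\label{lem:flow}
Let $K\subseteq\Rp^n$ be measurable. Let $\zeta:\R^n\to\R^n$ be an affine map whose linear part has trace $\Lambda$. If $z+\eps\zeta(z)\in K$ for all $z\in K$ and $\eps>0$, then
\[
\int_K\big(|\zeta(z)|-\Lambda\big)\,e^{-|z|}\,dz\ge0.
\]
\end{lem}
\begin{proof}
For small $\eps>0$, the map $z\mapsto z+\eps\zeta(z)$ is injective, has Jacobian determinant $1+\eps\Lambda+O(\eps^2)>0$, and maps $K$ into $K$. Changing variables and using $e^{-x}\ge1-x$, we get
\[
\int_K e^{-|z|}\,dz\;\ge\;\big(1+\eps\Lambda+O(\eps^2)\big)\int_K\big(1-\eps|\zeta(z)|\big)\,e^{-|z|}\,dz.
\]
Both integrals are finite. Comparing the terms of first order in $\eps$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Let $U$ be given by Lemma~\ref{lem:max}. Then $J(U)\ge J(U_0)>0$, so $U$ has positive volume. Suppose for contradiction that $z^*\in U$, that $|z^*|\ge T$, and that $z^*-g\notin U$ for every $g\in\cG$.

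\emph{The blocking hyperplanes.} Since $U$ is closed and convex, for each $g$ there is an affine function $\sigma_g$ with $\sigma_g\ge0$ on $U$ and $\sigma_g(z^*-g)<0$. Let $u_g$ be its linear part. For every move $g'$, the ray $z^*+tg'$, $t\ge0$, lies in $U$, and hence $u_g(g')\ge0$. Moreover $u_g(g)=\sigma_g(z^*)-\sigma_g(z^*-g)>0$. After rescaling $\sigma_g$, we have
\[
u_g(g)=1\qquad\text{and}\qquad\sigma_g(z^*)<1.
\]

\emph{The cap.} Apply Lemma~\ref{lem:lcp} with $m_{gg'}=u_g(g')$, and put
\[
\Lambda=\sum_g\lambda_g,\qquad S(z)=\sum_g\lambda_g\sigma_g(z),\qquad \psi(z)=S(z)-|z|.
\]
The weights are not all zero, so $S(z^*)<\Lambda$. The slope of the affine function $\psi$ along a move $g'$ is $\sum_g\lambda_g u_g(g')-1$. Thus $\psi$ is nondecreasing along every move, and it is constant along each move $g'$ with $\lambda_{g'}>0$. Define
\[
K=\{z\in U:\ \psi(z)<\Lambda-T\}.
\]
The set $U\setminus K$ is admissible, because $\psi$ is nondecreasing along every move. Also $\psi(z^*)<\Lambda-T$, so $K$ contains all points of $U$ near $z^*$. As $U$ is convex and has positive volume, $K$ has positive volume too.

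\emph{The flow.} Let $\zeta(z)=\sum_g\lambda_g\sigma_g(z)\,g$. For $z\in K$, this is a nonnegative combination of moves along which $\psi$ is constant. Hence $z+\eps\zeta(z)\in K$ for all $\eps>0$. We have $|\zeta(z)|=S(z)$, and the linear part of $\zeta$ has trace $\sum_g\lambda_g u_g(g)=\Lambda$.

By the definition of $K$, every $z\in K$ satisfies $|z|-T>S(z)-\Lambda$. Lemma~\ref{lem:flow} now gives
\[
\int_K(|z|-T)\,e^{-|z|}\,dz\;>\;\int_K(S(z)-\Lambda)\,e^{-|z|}\,dz\;\ge\;0.
\]
So $J(K)<0$, and therefore $J(U\setminus K)>J(U)$. This contradicts the choice of $U$.
\end{proof}

\section{Results for Arbitrary Constraints}\label{sec:general}

To use Theorem~\ref{thm:convex}, we need sets whose typical total is close to their minimum total. In this section we construct two such sets, and use them to prove the following theorems.

\begin{thm}\label{thm:general}
Consider any cup game on $n$ cups in which $|s|\le p$ for every schedule $s$. There is a deterministic online emptier whose backlog never exceeds $p\,(2\ln(2n+2)+9)$.
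\end{thm}

\begin{thm}\label{thm:rounding}
Let $A$ be any real $k\times n$ matrix. There is a deterministic online algorithm that receives real vectors $0=W(0)\le W(1)\le\cdots$ and outputs integer vectors $0=Q(0)\le Q(1)\le\cdots$ with the following property. For every $t$, we can write $W(t)-Q(t)=x+f$, where
\[
Ax=0,\qquad \|x\|_\infty\le2\ln(2n),\qquad \|f\|_1\le18(k+1).
\]
\end{thm}

The bound on $f$ has the right order. If the rows of $A$ are $k$ distinct unit vectors and $W(t)$ equals $1/2$ in those coordinates, then $\|f\|_1\ge k/2$.

\subsection{Two Sets with Small Typical Totals}

Let $A$ be a linear map from $\R^n$ onto a space of dimension $k\ge1$. Assume that $Az$ determines $|z|$, so that $|z|=\ell(Az)$ for a linear form $\ell$. Let $C=A\Rp^n$. This is a closed, full-dimensional cone, and its subsets $\{y\in C:\ell(y)\le s\}$ are compact.

Let $F(y)=\{x\ge0:Ax=y\}$. Let $v(y)$ be the $(n-k)$-dimensional volume of this polytope, where a point has $0$-dimensional volume $1$. Define
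\[
\varphi(y)=v(y)\,e^{-\ell(y)/2}.
\]
Up to a constant factor, this is the density of $Az$ when the coordinates of $z$ are independent exponentials of mean $2$. By the Brunn--Minkowski inequality, $\varphi$ is log-concave. It is upper semicontinuous, it vanishes outside $C$, and it tends to zero at infinity. So it attains a positive maximum at some point $y^*$. Since $v(ty)=t^{n-k}v(y)$ for $t>0$, maximizing along the ray through $y^*$ shows that
\begin{equation}\label{eq:mode}
\ell(y^*)=2(n-k).
\end{equation}

Put $B=2\ln(2n)$ and $F_B=F(y^*)\cap[0,B]^n$, and define
\[
U_1=\{z\ge0:\ Az\in y^*+C\},\qquad U_2=F_B+\Rp^n.
\]
Both are upward-closed polyhedra, so both are admissible for every set of moves. Note that $U_2\subseteq U_1$.

\begin{lem}\label{lem:sets}
The sets $U_1$ and $U_2$ have positive volume, and
\[
\mu(U_1)\le\ell(y^*)+2k,\qquad \mu(U_2)<\ell(y^*)+9k.
\]
\end{lem}
\begin{proof}
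The set $U_1$ is nonempty and upward closed, so it has positive volume. Draw $z$ from $U_1$ with density proportional to $e^{-|z|}$. By Fubini's theorem, $y=Az$ has density proportional to $v(y)e^{-\ell(y)}=\varphi(y)e^{-\ell(y)/2}$ on $y^*+C$. Write $y=y^*+s\omega$ with $\omega\in C$ and $\ell(\omega)=1$, so that $s=|z|-\ell(y^*)$. Given $\omega$, the density of $s\ge0$ is proportional to
\[
s^{k-1}e^{-s/2}\cdot\varphi(y^*+s\omega).
\]
The first factor is proportional to a gamma density of mean $2k$. The second is nonincreasing in $s$, because $\varphi$ is log-concave and is maximized at $y^*$. Reweighting by a nonincreasing function cannot increase a mean. Hence $\E[s]\le2k$.

We turn to $U_2$. The part of $F(y^*)$ with $x_j\ge B$ is a translate of $F(y^*-B\,Ae_j)$. Since $\varphi(y^*-B\,Ae_j)\le\varphi(y^*)$, this part has volume at most $e^{-B/2}v(y^*)=v(y^*)/(2n)$. Summing over $j$ shows that $F_B$ has volume at least $v(y^*)/2$. In particular, $U_2$ is nonempty and so has positive volume.

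For $c\in C$, the fiber $\{z\in U_2:Az=y^*+c\}$ contains a translate of $F_B$ and is contained in $F(y^*+c)$. Its volume therefore lies between $v(y^*)/2$ and $v(y^*+c)\le v(y^*)e^{\ell(c)/2}$. All other fibers of $U_2$ are empty. Draw $z$ from $U_2$ with density proportional to $e^{-|z|}$, and let $s=|z|-\ell(y^*)$. Then
\[
\E\big[e^{s/4}\big]\le\frac{\int_C e^{-\ell(c)/4}\,dc}{\frac12\int_C e^{-\ell(c)}\,dc}=2\cdot4^k.
\]
By Jensen's inequality, $\E[s]\le4\ln2+4k\ln4<9k$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:general} and~\ref{thm:rounding}}

Both proofs apply Theorem~\ref{thm:convex} with $U_0=U_2$ and $T=\ell(y^*)+9k$. Every point $z$ of the resulting set $U$ with $|z|<T$ can be written as
\begin{equation}\label{eq:split}
z=x+f,\qquad Ax=y^*,\qquad x\in[0,B]^n,\qquad f\ge0,\qquad |f|<9k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Add a dummy cup, and extend each schedule $s$ so that it removes $p-|s|$ from that cup. Measure water in multiples of $p$. The extended schedules then form a set $\cG$ of moves on $n+1$ cups, and virtual water increases each pour to a convex combination of moves.

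Take $Az=|z|$, so that $k=1$ and $B=2\ln(2n+2)$. Start with a virtual fill $z\in U$ satisfying $T-1\le|z|<T$. Such a point is obtained by adding a multiple of a move to a point of $U$ with total below $T$.

After a pour, $z$ is still in $U$ and $|z|\ge T$. The emptier plays a move $g$ with $z-g\in U$, which restores the previous value of $|z|$. By \eqref{eq:split}, every coordinate of $z$ is then at most $B+9$. Multiplying by $p$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Append the all-ones row to $A$, and regard the result as a map onto its image, which has dimension at most $k+1$. Let the moves be the unit vectors. Start from $z(0)\in U$ with $|z(0)|<T$.

In step $t$, add $W(t)-W(t-1)$ to $z$. Then subtract unit vectors, staying in $U$, until $|z|<T$. Let $Q(t)$ be the sum of all unit vectors subtracted so far. Then $W(t)-Q(t)=z(t)-z(0)$, and the claim follows by subtracting the decompositions \eqref{eq:split} of $z(t)$ and $z(0)$.
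\end{proof}

\section{Optimal Buffers for the Switch Cup Game}\label{sec:switch}

Applied directly to a switch, Theorem~\ref{thm:general} bounds each cup by $O(N\log N)$. We do much better by taking the moves to be single units, and assembling matchings from them afterwards.

\begin{thm}\label{thm:switch}
Consider a switch with $N$ inputs, $N$ outputs, and no speedup.
\begin{enumerate}
\item In the standard switch game, there is a deterministic online emptier for which every line holds at most $6N$ units of water after every step.
\item With $n$ arbitrarily labeled cups, there is a deterministic online emptier whose backlog never exceeds $18N+2\ln(2n+2N^2)$.
\end{enumerate}
\end{thm}

\noindent\textbf{The Algorithm.}
For part~2, first add one dummy cup with each of the $N^2$ labels. In both parts, let $A$ map a vector to its $2N$ line sums. The image of $A$ has dimension $k=2N-1$. Define $y^*$, $U_1$, and $U_2$ as in Section~\ref{sec:general}.

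In part~1, $\varphi$ is invariant under permutations of the rows and of the columns. By log-concavity, the average of a maximizer over these symmetries is again a maximizer. So we may choose $y^*$ to have all of its entries equal. By \eqref{eq:mode}, their common value is
\[
R=\frac{2(N^2-2N+1)}{N}\le2N.
\]

Take $U_0=U_1$ and $\Delta=4N$ in part~1. Take $U_0=U_2$ and $\Delta=18N$ in part~2. By Lemma~\ref{lem:sets}, in both cases $T=\ell(y^*)+\Delta$ exceeds $\mu(U_0)$. Let $U$ be given by Theorem~\ref{thm:convex}, with the unit vectors as moves. Note that $U$ is upward closed.

The \defn{surplus} of a line in a vector $z$ is its sum in $z$ minus the corresponding entry of $y^*$. For $z\in U$, every surplus is nonnegative. The row surpluses add up to $|z|-\ell(y^*)$, and so do the column surpluses.

The emptier keeps a \defn{reserve} $z\in U$ and a nonnegative integer vector $Q$ of \defn{tokens}. Its virtual fill is $z+Q$. It maintains the invariant that
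\begin{equation}\label{eq:inv}
\text{every line has surplus exactly $\Delta$ in $z+Q$.}
\end{equation}
To start, take a point of $U$ with total below $T$. All of its surpluses lie in $[0,\Delta)$, so it can be padded to a point $z\in U$ in which every surplus is $\Delta$. Set $Q=0$. Each step then has three parts.
\begin{enumerate}
\item[(a)] Pad the filler's pour so that every line receives exactly one unit, and add it to $z$.
\item[(b)] While $|z|\ge T$, choose $j$ with $z-e_j\in U$, and transfer $e_j$ from $z$ to $Q$.
\item[(c)] Serve a perfect matching of cups that have tokens, and subtract it from $Q$.
\end{enumerate}

\smallskip\noindent\textbf{Analysis.}
Theorem~\ref{thm:convex} guarantees that (b) can be carried out. It remains to check (c).

\begin{lem}\label{lem:matching}
If \eqref{eq:inv} holds at the start of a step, then after (b) the cups with tokens contain a perfect matching.
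\end{lem}
\begin{proof}
At this point every line has surplus $\Delta+1$ in $z+Q$. The surpluses in $z$ are nonnegative, so every line holds at most $\Delta+1$ tokens. Since $|z|-\ell(y^*)<\Delta$, the total number of tokens satisfies
\[
|Q|>N(\Delta+1)-\Delta>(N-1)(\Delta+1).
\]
Hence no $N-1$ lines cover all of the tokens. By K\H{o}nig's theorem, the cups with tokens contain a matching of size $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Part (c) of a step removes one unit from every line, and so restores \eqref{eq:inv}. By induction the algorithm is well defined. Its virtual fill is nonnegative, and hence dominates the true fill.

In part~1, every line of $z+Q$ has sum $R+\Delta\le6N$. In part~2, write $z=x+f$ with $x\in F_B$ and $f\ge0$. Every line of the nonnegative vector $f+Q$ has sum $\Delta$. So each cup has virtual fill at most $B+\Delta$, where $B=2\ln(2n+2N^2)$.
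\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds in this section are for the standard switch game. Both use a fixed sequence of pours, so they apply to randomized emptiers and to clairvoyant ones. The first is a simple form of the linear bound from \cite{RosenblumGoTa04}. It shows that part~1 of Theorem~\ref{thm:switch} is optimal up to a constant factor.

\begin{prop}
There is a sequence of pours after which every line holds at least $(N^2-1)/(4N)$ units of water, whatever the emptier does.
\end{prop}
\begin{proof}
Pour $1/N$ into every cup for $t=\lfloor N/2\rfloor$ steps. Each line then has at least $N-t$ cups that were never served, and each of these holds $t/N$.
\end{proof}

The second concerns the fullest cup.

\begin{thm}\label{thm:lower}
There is a sequence of $O(N^4)$ pours on which every sequence of matchings has backlog $\Omega(N^{1/15})$ after some step.
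\end{thm}

\subsection{Paths That Cannot Be Rounded}

Let $d\ge2$ be even. A \defn{point} is an integer triple $(i,y,w)$ with $0\le i<d$, $0\le y<2d^2$, and $0\le w<2d^3$. We call $i$ its \defn{layer}. For integers $0\le a<d$, $0\le y_0<d^2$, and $0\le w_0<d^3$, the sequence
\[
(i,\ y_0+ai,\ w_0+a^2i),\qquad i=0,\dots,d-1,
\]
is a \defn{track} of slope $a$. There are $4d^6$ points and $d^6$ tracks. Each point lies on at most $d$ tracks, and two distinct tracks share at most one point.

An \defn{arc} joins two consecutive points of a track. Each track is the only path of arcs between its endpoints. Indeed, consider a path with slopes $a_1,\dots,a_{d-1}$ that has the same endpoints as a track of slope $a$. Then $\sum_i a_i=(d-1)a$ and $\sum_i a_i^2=(d-1)a^2$, so $\sum_i(a_i-a)^2=0$.

Let $\chi_L$ be the indicator vector of the points of a track $L$.

\begin{lem}\label{lem:tracks}
There are a set $\cL$ of $d^6/8$ tracks and weights $c_L\in[0,1]$ such that, for all integers $(q_L)_{L\in\cL}$,
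\[
\Big\|\sum_{L\in\cL}(c_L-q_L)\chi_L\Big\|_2\ge\frac{d^{7/2}}{17}.
\]
\end{lem}
\begin{proof}
Let $M$ be the matrix whose columns are the vectors $\chi_L$ of all $d^6$ tracks. Each row of $M^{\mathsf T}M$ has one entry equal to $d$, at most $d^2$ entries equal to $1$, and zeros elsewhere. So the Frobenius norms satisfy $\|MM^{\mathsf T}\|_F^2=\|M^{\mathsf T}M\|_F^2\le2d^8$.

Let $m=d^6/8$, and let $\Pi$ be an orthogonal projection of rank at most $m$. By the Cauchy--Schwarz inequality,
\[
\sum_L\|\Pi\chi_L\|_2^2=\operatorname{tr}(\Pi MM^{\mathsf T})\le\sqrt{m\cdot2d^8}=d^7/2.
\]
Some track therefore has $\|\Pi\chi_L\|_2^2\le d/2$, and its squared distance from the range of $\Pi$ is at least $d/2$. Hence we can greedily choose a set $\cL$ of $m$ tracks, each at squared distance at least $d/2$ from the span of the earlier ones.

These vectors generate a lattice of rank $m$ and determinant at least $(d/2)^{m/2}$. An $m$-dimensional ball of radius $r$ has volume at most $(2\pi e r^2/m)^{m/2}$. For $r=d^{7/2}/17$, we have $2\pi er^2/m=16\pi e\,d/289<d/2$. So the balls of radius $r$ around the lattice points do not cover the span of the lattice. Reducing an uncovered point modulo the lattice gives the weights $c_L$.
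\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\noindent\textbf{The Construction.}
Let $\kappa=\lceil d^{3/2}\rceil$. Take $\kappa$ disjoint \defn{copies} of the set of points, and one \defn{gate} for each $L\in\cL$. This gives at most $9d^{15/2}$ nodes. For large $N$, let $d$ be the largest even integer with $9d^{15/2}\le N$. Add unused nodes to reach $N$ nodes in all. The nodes index both the rows and the columns of the switch.

For $L\in\cL$ and $j\in[\kappa]$, consider the cycle that leaves the gate of $L$, follows $L$ through copy $j$, and returns to the gate. Let $P_{L,j}$ be the matrix of the permutation that consists of this cycle and fixes all other nodes. The \defn{phase} of $L$ has $\kappa$ steps, and its $j$-th step pours
\[
c_LP_{L,j}+(1-c_L)I.
\]
A \defn{round} consists of one phase for each $L\in\cL$, and so has at most $N$ steps. The filler plays $N^3$ rounds.

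\smallskip\noindent\textbf{Analysis.}
Suppose that some sequence of matchings keeps the backlog at most $b$, where $b+1\le\sqrt d/400$. We derive a contradiction, which proves the theorem because $\sqrt d=\Theta(N^{1/15})$. Serving extra cups never raises a fill, so we may assume that every matching is a permutation.

\emph{A round with little waste.} Serving a cup that holds $h<1$ \defn{wastes} $1-h$. Each step pours $N$ units and serves $N$ cups, so the total waste equals the total amount of water left at the end. This is at most $N^2b<N^3$. Hence some round has total waste less than $1$, and we consider only that round from now on. It has two properties.
\begin{enumerate}
\item[(i)] The emptier never serves a cup that receives no water in the whole game.
\item[(ii)] The number of times that a cup is served is within $b+1$ of the amount poured into it.
\end{enumerate}

Say that a step \defn{visits} a node $v$ if the emptier's permutation does not fix $v$. If $v$ is a point in one of the copies, then applying (ii) to the cup $(v,v)$ shows that
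\begin{equation}\label{eq:visits}
\text{the number of visits to $v$ is within $b+1$ of }\sum_{L\in\cL:\,v\in L}c_L.
\end{equation}
If $v$ is the gate of $L$, then the cup $(v,v)$ receives a full unit in every step outside the phase of $L$. In such a step its fill cannot fall, and a visit raises it by $1$. So the gate is visited at most $b$ times before its phase and at most $b$ times after it.

\emph{Few recombinations.} By (i), the nontrivial cycles of the emptier's permutations split into \defn{trips}. A trip leaves a gate, follows arcs through the $d$ layers of one copy, and ends at a gate. Call a trip \defn{regular} if its two gates are the same. A regular trip from the gate of $L$ passes through both endpoints of $L$, and therefore follows $L$.

An irregular trip uses two different gates, at least one of which is outside its phase. Each visit to a gate belongs to at most two trips. So there are at most $4b\cdot d^6/8=bd^6/2$ irregular trips. Fix a copy that contains at most $bd^6/(2\kappa)$ of them.

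\emph{The contradiction.} In this copy, let $q_L$ be the number of regular trips along $L$, and let $\delta_v$ be the number of irregular trips through the point $v$. Each trip contains $d$ points, so $\sum_v\delta_v\le bd^7/(2\kappa)$. By \eqref{eq:visits}, we also have $\delta_v\le d+b+1\le2d$. Therefore
\[
\|\delta\|_2^2\le\frac{bd^8}{\kappa}\le\frac{d^7}{400}.
\]
The vector that counts visits to the $4d^6$ points of the copy is $\delta+\sum_Lq_L\chi_L$. Using \eqref{eq:visits} once more, we get
\[
\Big\|\sum_{L\in\cL}(c_L-q_L)\chi_L\Big\|_2\le\|\delta\|_2+2d^3(b+1)\le\Big(\frac1{20}+\frac1{200}\Big)d^{7/2}<\frac{d^{7/2}}{17}.
\]
This contradicts Lemma~\ref{lem:tracks}. \qed

\appendix
\section{Existence of an Extremal Set}\label{app:max}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The function $(T-|z|)e^{-|z|}$ is integrable on $\Rp^n$, so $J$ is bounded. Take admissible sets $V_i\subseteq U_0$ with $J(V_i)>0$ and with $J(V_i)$ tending to the supremum. Each $V_i$ contains a point of the bounded set $\{z\ge0:|z|<T\}$.

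The Euclidean distance functions $\rho_i=\operatorname{dist}(\cdot,V_i)$ are therefore locally uniformly bounded, and they are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence that converges locally uniformly to a function $\rho$. Each $\rho_i$ is convex, is at least $\operatorname{dist}(\cdot,U_0)$, and satisfies $\rho_i(z+tg)\le\rho_i(z)$ for $g\in\cG$ and $t\ge0$. The limit $\rho$ has the same properties. Hence $U=\{z:\rho(z)=0\}$ is an admissible subset of $U_0$.

If $z\notin U$, then $z\notin V_i$ for all large $i$. Now suppose that a closed ball of radius $\eta>0$ around $z$ lies in $U$. If $z\notin V_i$, then a hyperplane separates $z$ from $V_i$, and so $\rho_i\ge\eta$ at some point of the ball. This is impossible for large $i$, since $\rho_i\to0$ uniformly on the ball.

Thus the indicator of $V_i$ converges to the indicator of $U$ everywhere except on the boundary of $U$. The boundary of a convex set has measure zero. By dominated convergence, $J(V_i)\to J(U)$.
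\end{proof}

\end{document}
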